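# A counting proof that slalom knots are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A'Campo proved that the slalom knot of a rooted planar tree is hyperbolic if and only if its Dynkin diagram is not $A_{2k}$, $E_6$ or $E_8$. We deduce this from the fibration theorem for divides and Thurston's hyperbolization theorem by counting crossings of curves. A periodic loop of the monodromy gives weights on the diagram satisfying $2m(v)\ge\sum_{w\sim v}m(w)$. Four sums of fractions then rule out every diagram except the exceptional ones.

## 1. Introduction

Let $B$ be a tree embedded in the unit disk $D$, with at least one edge, meeting $\partial D$ in exactly one terminal vertex, the root $r$. Take the arc bounding a thin neighbourhood of $B$ in $D$, and make its two strands cross at the midpoint of every edge. The result is the *slalom curve* $P_B$.

An immersed arc $P\subset D$ that ends transversally on $\partial D$ and has no self-tangency defines a knot
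$$K(P)=\{(x,u): x\in P,\ u\text{ tangent to }P\text{ at }x,\ |x|^2+|u|^2=1\}\subset S^3 .$$
The *slalom knot* is $K_B=K(P_B)$. Its *Dynkin diagram* $\Delta_B$ is the tree obtained by subdividing every edge of $B$ at its midpoint, and then deleting $r$ and the half-edge at $r$.

**Theorem** (A'Campo [A1, Theorem 1]). *The complement $S^3\setminus K_B$ has a complete hyperbolic metric of finite volume if and only if $\Delta_B$ is none of $A_{2k}$ $(k\ge1)$, $E_6$, $E_8$.*

### The two quoted results

**(F) Fibration** [A2, Theorems 1 and 2, with the description of the fibre in §3]. *The knot $K_B$ is fibred. Its fibre $F$ is a regular neighbourhood of a union of simple closed curves $c_v$, one for each vertex $v$ of $\Delta_B$. Two of these curves cross once if their vertices are adjacent, and are disjoint otherwise. The monodromy is $h=T_1T_2$, where $T_1$ is the product of the right Dehn twists along the curves of the midpoints, and $T_2$ is the product of the right twists along the other curves.*

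The formula in [A2] has three factors, for the negative regions, the crossings and the positive regions. All interior regions of $P_B$ have the same sign, so only two factors occur.

**(H) Hyperbolization** (Thurston [T1]; for the fibred case see [T2, §0] and [O]). *Let $K\subset S^3$ be a nontrivial knot. If every subgroup $\mathbb Z^2$ of the knot group is conjugate into the peripheral subgroup, then $S^3\setminus K$ has a complete hyperbolic metric of finite volume.*

### Previous proofs

I know three routes to the theorem. All use hyperbolization, and the first and third use (F).

1. A'Campo [A1] finds a pseudo-Anosov piece of $h$ using the spectrum of Coxeter transformations, entropy inequalities and the Nielsen–Thurston classification. He excludes essential tori using Hirasawa's arborescent diagram of $K_B$ and the theory of arborescent knots. He identifies the exceptional knots by singularity theory.
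2. Given Hirasawa's diagram, one can apply the Bonahon–Siebenmann classification of non-hyperbolic arborescent links, reproved by Futer and Guéritaud [FG].
3. The simplest route is Thurston's construction for two multitwists [T3], as analysed by Leininger [L]. A Perron–Frobenius eigenvector of $\Delta_B$, with eigenvalue $\rho$, defines a singular flat metric in which $T_1$ and $T_2$ are affine. The derivative of $h$ has trace $\pm(2-\rho^2)$. So $h$ is pseudo-Anosov if $\rho>2$ and periodic if $\rho<2$. Smith's classification of graphs with $\rho\le2$ [S] finishes the proof.

### What is new

The new step is Proposition 3, which passes directly from a periodic loop to a linear inequality on $\Delta_B$. It verifies the topological hypothesis of (H) without putting any geometric structure on the fibre.

Compared with the third route, the argument needs no Perron–Frobenius theorem, flat metric, measured foliations or classification of graphs by spectral radius. It treats non-simple loops as well, so it does not call on the Nielsen–Thurston classification either. The exceptional knots are identified straight from the definition of $K(P)$. As in the earlier proofs, (F) and (H) are used as black boxes.

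Several ingredients have precedents. For simple loops, Lemma 2 is a case of the twist inequality of [FLP, appendix to Exposé 4], which Hamidi-Tehrani [HT] used in ping-pong arguments. Obtaining a subadditive function by summing over a periodic orbit is an idea from representation theory, due to Happel, Preiser and Ringel [HPR] and building on Vinberg. That Lissajous arcs give torus knots goes back to A'Campo and Gusein-Zade; see also [GHY]. What we need from these sources is proved below.

## 2. Counting crossings

A *loop* is a closed curve in $F$, not necessarily simple. For a loop $\gamma$ and a simple closed curve $c$, let $i(\gamma,c)$ be the least number of crossings with $c$ among loops freely homotopic to $\gamma$ and transverse to $c$. It depends only on the homotopy class of $\gamma$ and the isotopy class of $c$.

The first lemma is the standard removal of bigons.

**Lemma 1.** *Let $a_1,\dots,a_n$ be oriented, non-contractible simple closed curves in general position. Suppose that, for each pair of them, all crossings have the same sign. Then any loop $\gamma$ is homotopic to a loop that avoids these crossings and meets every $a_j$ exactly $i(\gamma,a_j)$ times.*

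*Proof.* The lifts of the $a_j$ to the universal cover are separating lines. Two lifts cross at most once, because successive crossings would have opposite signs.

Choose $\gamma$ in its homotopy class, in general position, with the fewest crossings with $\bigcup a_j$. Suppose it meets some $a_j$ more than $i(\gamma,a_j)$ times. Then some subarc of $\gamma$, meeting $a_j$ only at its ends, lifts to a path $\delta$ with both ends on one lift $\ell$ of $a_j$. (Pull $a_j$ back by a homotopy that reduces the number of crossings, and take an outermost arc with both ends on $\gamma$.)

Replace $\delta$ by a path running alongside $\ell$, removing two crossings with $a_j$. Any lift that the new path crosses, it crosses once. That lift separates the ends of $\delta$, so $\delta$ crossed it too. The total has therefore decreased, a contradiction. ∎

**Lemma 2.** *Let $a$ be a simple closed curve, and let $b_1,\dots,b_d$ $(d\ge1)$ be disjoint simple closed curves, each crossing $a$ once. Let $T$ be the product of the right twists along the $b_j$, or its inverse. Then every loop $\gamma$ satisfies*
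$$\sum_{j=1}^d i(\gamma,b_j)\le i(\gamma,a)+i(\gamma,Ta).$$

*Proof.* Number the $b_j$ in cyclic order along $a$, with indices modulo $d$. Choose points $p_j\in a$ so that the arc $\alpha_j$ of $a$ from $p_j$ to $p_{j+1}$ crosses only $b_j$.

Draw $Ta$ as a union of arcs $\alpha_j'$, where $\alpha'_j$ leaves $a$ at $p_j$, travels once around $b_j$, and returns to $a$ from the other side at $p_{j+1}$. The twists all have the same handedness, so these arcs all leave $a$ on the same side. Thus $a$ and $Ta$ cross exactly at the points $p_j$, always with the same sign.

The graph $a\cup Ta$ is the union of the $d$ closed curves $\alpha_j\cup\alpha_j'$. They share no edges, and after its corners are rounded the $j$-th curve is isotopic to $b_j$.

By Lemma 1 we may assume that $\gamma$ avoids the $p_j$ and crosses this graph exactly $i(\gamma,a)+i(\gamma,Ta)$ times. At least $i(\gamma,b_j)$ of those crossings lie on $\alpha_j\cup\alpha'_j$. ∎

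Call a function $m$ on the vertices of $\Delta_B$ *subadditive* if it is nonnegative and
$$\sum_{w\sim v}m(w)\le 2m(v)\qquad\text{for every vertex }v. \tag{1}$$

**Proposition 3.** *Suppose that a loop $\gamma$ is not homotopic into $\partial F$, and that $h^N\gamma$ is homotopic to $\gamma$ for some $N\ge1$. Then $\Delta_B$ carries a nonzero subadditive function.*

*Proof.* For a simple closed curve $c$, put
$$M(c)=\sum_{k=0}^{N-1}i(h^k\gamma,c),$$
and let $m(v)=M(c_v)$. Since $h$ permutes the classes $h^k\gamma$ cyclically, $M(h^{\pm1}c)=M(c)$.

If $v$ is a midpoint, then $T_1$ fixes $c_v$, so $h^{-1}c_v=T_2^{-1}c_v$. Otherwise $T_2$ fixes $c_v$, so $hc_v=T_1c_v$. In either case one of the curves $h^{\pm1}c_v$ is obtained from $c_v$ by twisting once along each neighbouring curve, all with the same handedness. Apply Lemma 2 to each $h^k\gamma$ and add:
$$\sum_{w\sim v}m(w)\le M(c_v)+M(h^{\pm1}c_v)=2m(v).$$

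If $m$ were zero, Lemma 1 would move $\gamma$ off all the $c_v$. Their complement is a collar of $\partial F$, so $\gamma$ would be homotopic into $\partial F$. ∎

## 3. The hyperbolic cases

**Lemma 4.** *If $\Delta_B$ carries a nonzero subadditive function $m$, then $\Delta_B$ is $A_{2k}$, $E_6$ or $E_8$.*

*Proof.* By (1), a zero of $m$ spreads to all its neighbours. Hence $m>0$ everywhere.

Along any simple path $v=v_0,v_1,\dots,v_k$, the sequence $m(v_0),\dots,m(v_k),0$ is concave by (1). Therefore $m(v_1)\ge\frac{k}{k+1}m(v)$. If paths of lengths $k_1,\dots,k_d$ leave $v$ along distinct edges, then (1) at $v$ gives
$$\sum_j\frac{k_j}{k_j+1}\le2 .$$
This excludes the following four lists of lengths.

| lengths | $(1,2,2,2)$ | $(3,2,2)$ | $(1,4,4)$ | $(1,2,6)$ |
|---|---|---|---|---|
| sum | $5/2$ | $25/12$ | $21/10$ | $85/42$ |

Let $v\ne r$ be a vertex of $B$. Every edge at $v$ leading away from the root starts a path of length $2$ in $\Delta_B$. The edge towards the root starts a path of length $1$, and one of length $3$ unless $v$ is the neighbour of $r$ in $B$.

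The first list therefore excludes vertices of valence at least $4$. The second excludes trivalent vertices other than the neighbour of $r$. So either $B$ is a path and $\Delta_B=A_{2k}$, or $\Delta_B$ consists of three arms of lengths $(1,2a,2b)$ with $1\le a\le b$. In the latter case the last two lists force $a=1$ and $b\le2$, which gives $E_6$ or $E_8$. ∎

**Proof of the "if" part.** Suppose that $\Delta_B$ is not exceptional. The knot is nontrivial because its fibre has positive genus. Taking a base point on $\partial F$, write its group as $\pi_1F\rtimes\langle\mu\rangle$. The meridian $\mu$ acts by $h$ and commutes with the boundary loop $\lambda$, and the peripheral subgroup is $\langle\lambda,\mu\rangle$.

Let $Z\cong\mathbb Z^2$ be a subgroup. It embeds neither in $\mathbb Z$ nor in the free group $\pi_1F$. So it contains an element $\gamma\in\pi_1F\setminus\{1\}$ and an element $g\mu^N$ with $g\in\pi_1F$ and $N\ge1$. These commute, so $h^N\gamma$ is freely homotopic to $\gamma$. By Proposition 3 and Lemma 4, $\gamma$ is homotopic into $\partial F$. After conjugating $Z$, we may assume that $\gamma=\lambda^k$ with $k\ne0$.

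Now let $w\mu^j\in Z$, with $w\in\pi_1F$. Both $w\mu^j$ and $\mu$ commute with $\lambda^k$, so $w$ does too. The centralizer of $\lambda^k$ in $\pi_1F$ is $\langle\lambda\rangle$. Hence $Z\subset\langle\lambda,\mu\rangle$, and (H) applies. ∎

## 4. The exceptional cases

We show that the exceptional slalom knots are torus knots. This proves the "only if" part, because a torus knot group has nontrivial centre and a lattice in $\mathrm{PSL}_2(\mathbb C)$ does not.

For coprime $p,q\ge2$, let $L_{p,q}\subset D$ be the Lissajous arc
$$\tfrac1{\sqrt2}(X,Y)=\tfrac1{\sqrt2}(\cos pt,\cos qt),\qquad 0\le t\le\pi .$$
In the complex coordinates $x_j+iu_j$, the $(p,q)$ torus knot is $\frac1{\sqrt2}(e^{ipt},e^{iqt})$, $0\le t\le2\pi$. Put $\Lambda=\operatorname{diag}(p,q)$. The homeomorphism of $S^3$ given by
$$(x,u)\mapsto\Big(x,\ \frac{|u|}{|\Lambda u|}\Lambda u\Big),\qquad (x,0)\mapsto(x,0),$$
makes $u$ tangent to the arc. It therefore carries the torus knot onto $K(L_{p,q})$.

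The homeomorphism type of $(S^3,K(P))$ is unchanged by isotopies and reflections of the disk. It is also unchanged by a *triangle move*, which passes a strand across a crossing, since no self-tangency occurs during that move. It remains to compare the arcs.

**Type $A_{2k}$.** The arc $L_{2,2k+1}$ consists of the two strands $Y=\pm\cos((2k+1)t)$ over $X=\cos2t$, for $0\le t\le\pi/2$. They start on $\partial D$, cross $k$ times and join in a cap. This is the slalom curve of a path with $k$ edges.

**Types $E_6$ and $E_8$.** We record an arc made of three horizontal strands by a word read from left to right. Write $\sigma_1$ for a crossing of the lower two strands and $\sigma_2$ for a crossing of the upper two. Write $\subset_j$ and $\supset_j$ for left and right caps joining the corresponding pair. At each end, the uncapped strand runs to $\partial D$. In this notation:

- The slalom curve with arms $(1,2a,2b)$ is, up to reflection, ${\subset_1}\,\sigma_1^a\sigma_2\sigma_1^b\,{\supset_1}$. The crossing $\sigma_2$ lies on the root edge.
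- A triangle move is $\sigma_2\sigma_1\sigma_2\to\sigma_1\sigma_2\sigma_1$.
- The beginnings ${\subset_2}\,\sigma_1$ and ${\subset_1}\,\sigma_2$ are isotopic. In both, the outer strands are joined by a cap that crosses the middle strand once.

For $q=4,5$, the three strands of $L_{3,q}$ over $X=\cos\theta$ are the roots of $4Y^3-3Y=\cos q\theta$. Two of them meet exactly when $\theta=j\pi/q$, for $0\le j\le q$. These are the lower two for even $j$ and the upper two for odd $j$. The values $j=0,q$ give the caps. Hence
$$L_{3,4}={\subset_1}\,\sigma_2\sigma_1\sigma_2\,{\supset_1}\ \longrightarrow\ {\subset_1}\,\sigma_1\sigma_2\sigma_1\,{\supset_1},$$
which is the slalom curve of $E_6$. Similarly,
$$\begin{aligned}L_{3,5}&={\subset_2}\,\sigma_1\sigma_2\sigma_1\sigma_2\,{\supset_1}\ \simeq\ {\subset_1}\,\sigma_2\sigma_2\sigma_1\sigma_2\,{\supset_1}\\ &\longrightarrow\ {\subset_1}\,\sigma_2\sigma_1\sigma_2\sigma_1\,{\supset_1}\ \longrightarrow\ {\subset_1}\,\sigma_1\sigma_2\sigma_1^2\,{\supset_1},\end{aligned}$$
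which is the slalom curve of $E_8$.

The exceptional knots are thus the torus knots $(2,2k+1)$, $(3,4)$ and $(3,5)$. This completes the proof of the theorem. ∎
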